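\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[utf8]{inputenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{rem}{Remark}
\newtheorem*{assumptions}{Assumptions}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}\newcommand{\QQ}{\mathbb Q}
\newcommand{\Aa}{\mathcal A}\newcommand{\Bb}{\mathcal B}\newcommand{\Ee}{\mathcal E}
\newcommand{\Kk}{\mathcal K}\newcommand{\Ll}{\mathcal L}\newcommand{\Pp}{\mathcal P}
\newcommand{\Xx}{\mathcal X}\newcommand{\Zz}{\mathcal Z}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\diag}{diag}

\title{Mobility edges for the Anderson model\\ with decaying disorder on a strip}
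\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the spectral type of the Anderson model on a half-strip of width $W$ whose random potential decays like $\lambda n^{-\alpha}$, $0<\alpha\le 1/2$. For $\alpha<1/2$ the spectrum is pure point. For $\alpha=1/2$ there is a transition between pure point and singular continuous spectrum. It is located by the smallest positive Lyapunov exponent of a limit SDE, which also gives the decay of the eigenfunctions and the exact local dimension of the spectral measure. At small $\lambda$ there are at least $4W-2$ mobility edges. The classical results concern $W=1$ and use a regular single-site law or a generic boundary condition. Here every bounded law is allowed, including the Bernoulli law.
\end{abstract}

\tableofcontents

\section{Introduction and results}

This paper is about the spectral type of the random operator
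\begin{equation}\label{eq-H}
(H\psi)_n=\psi_{n+1}+\psi_{n-1}+(A+a_nV_n)\psi_n,\qquad a_n=\lambda n^{-\alpha},\qquad \psi_0=0,
\end{equation}
on $\ell^2(\NN)\otimes\CC^W$. Here $A$ is the adjacency matrix of the path with $W$ vertices, $\lambda,\alpha>0$, and $V_n=\diag(\omega_{n,1},\dots,\omega_{n,W})$ has independent, identically distributed entries of mean zero and variance one.

For $W=1$ and an absolutely continuous single-site law the answer is classical. The spectrum in $(-2,2)$ is absolutely continuous if $\alpha>1/2$ and pure point if $\alpha<1/2$. At $\alpha=1/2$ it is pure point where $4-E^2<\lambda^2$, and singular continuous of dimension $1-\lambda^2/(4-E^2)$ where $4-E^2>\lambda^2$. This picture goes back to Simon \cite{Si} and to Delyon, Simon and Souillard \cite{DSS}, and was completed by Kiselev, Last and Simon \cite{KLS}; see \cite{KU} for the continuum. The general model has three further features.
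\begin{itemize}
\item At most energies some channels are hyperbolic. Their exponential growth hides the subexponential effects that decide the spectral type.
\item The elliptic channels mix. There is no scalar Pr\"ufer variable, and the relevant quantity is the \emph{smallest} growth rate of a matrix product.
\item If the single-site law is singular, the usual spectral averaging is unavailable. A statement about Lebesgue almost every energy then says nothing about a singular spectral measure.
\end{itemize}

\begin{question}
Does the transition survive on a strip? If so, where is it, and does it depend on the regularity of the randomness?
\end{question}

On strips, the square summable case $\alpha>1/2$ is understood. Froese, Hasler and Spitzer \cite{FHS} obtained absolutely continuous spectrum where all channels are elliptic, and Gonz\'alez and Sadel \cite{GS} included hyperbolic channels; see \cite{BST} for recent multiplicity criteria. In the stationary case $\alpha=0$ the spectrum is pure point for arbitrary non-degenerate bounded laws \cite{KlLS,MS}. The work on $0<\alpha\le1/2$ that we know of, including the dynamical bounds of \cite{BMT} and the scaling limits of \cite{Han}, has a single channel. We settle this whole range for every $W$. To our knowledge the result for singular laws, at a fixed boundary condition, is new even for $W=1$.

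Our starting point is the work of Sadel and Vir\'ag \cite{SV}. They found that a Schur complement removes the hyperbolic directions from a product of weakly perturbed matrices. What remains converges to an SDE on the elliptic channels, in which the hyperbolic ones survive only as a drift. Without hyperbolic channels such limits were obtained in \cite{BR,VV}. Related weak disorder expansions of Lyapunov exponents and invariant measures are in \cite{SB,SS}.

An SDE limit alone does not answer the question. It describes one energy and a bounded amount of the time $\sum_{k\le n}a_k^2$. We need infinite time, at the exceptional energies which carry the spectral measure. The way around this is to take the Schur complement in the Green function. The resulting recursion is \emph{holomorphic}, so away from resonances all of its drift terms oscillate and can be removed to any order. The spectral densities of the truncated operators then form an approximate martingale. This replaces spectral averaging, and shows that an energy sampled from the spectral measure sees the limit SDE under a tilted law. Approximation by truncated potentials is due to Carmona \cite{Ca}, and the tilting is the device of Kahane and Peyri\`ere \cite{KP}. Related ideas appear in \cite{CN} for rotation invariant Verblunsky coefficients, where the martingale is exact, and in \cite{RV} for critical eigenvectors in one dimension.

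\subsection{The limit SDE and the spectral transition}

\begin{assumptions}
The $\omega_{n,x}$ are i.i.d.\ and bounded, with mean zero and variance one, and $0<\alpha\le1/2$.
\end{assumptions}

The eigenvalues and eigenvectors of $A$ are
$$e_j=2\cos\tfrac{\pi j}{W+1},\qquad \phi_j(x)=\sqrt{\tfrac2{W+1}}\,\sin\tfrac{\pi jx}{W+1}.$$
The essential spectrum of $H$ is $\Sigma=[e_W-2,e_1+2]$. The $2W$ distinct numbers $e_j\pm2$ are called \emph{thresholds}. Let $E\in\Sigma$ not be a threshold. Channel $j$ is \emph{elliptic} if $|E-e_j|<2$, and \emph{hyperbolic} otherwise. For the $N=N(E)\ge1$ elliptic channels write $E-e_j=2\cos k_j$ with $k_j\in(0,\pi)$, and put
\begin{equation}\label{eq-c}
v_j=2\sin k_j,\qquad
c_{ij}=\frac{\sum_x\phi_i(x)^2\phi_j(x)^2}{v_iv_j}=\frac{1+\frac12\delta_{ij}+\frac12\delta_{i+j,W+1}}{(W+1)\,v_iv_j}.
\end{equation}
Let $\Aa_s=\Aa_s^*$ and $\Bb_s=\Bb_s^\top$ be independent $N\times N$ matrix Brownian motions of the following form. The entries $\Aa_{ij}$, $i<j$, and $\Bb_{ij}$, $i\le j$, are independent, rotation invariant complex Brownian motions of variance $c_{ij}s$. The diagonal of $\Aa$ is independent of them, with $\EE\,\Aa_{ii}\Aa_{jj}=c_{ij}s$. Consider the SDE
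\begin{equation}\label{eq-SDE}
dM_s=-i\pmat{d\Aa_s&d\Bb_s\\-d\bar\Bb_s&-d\bar\Aa_s}M_s,\qquad M_0=1.
\end{equation}
Up to conjugation and a drift, this is the SDE of \cite{VV,SV}. Its solution lies in a copy of ${\rm Sp}(2N,\RR)$. We define $\gamma(E)$ to be its $N$-th largest Lyapunov exponent.

Let $\mu_f$ be the spectral measure of $H$ at the vector $f$. The first layer is cyclic, so $\mu=\sum_x\mu_{\delta_{1,x}}$ is a maximal spectral measure.

\begin{theo}\label{theo-main}
Almost surely, no threshold is an eigenvalue of $H$ and the following holds.
\begin{enumerate}[\rm (i)]
\item If $\alpha<1/2$, the spectrum is pure point. Every eigenfunction with eigenvalue $E\in\Sigma$ satisfies
$$\lim_{n\to\infty}\frac{\log(|\psi_n|+|\psi_{n+1}|)}{n^{1-2\alpha}}=-\frac{\lambda^2\gamma(E)}{1-2\alpha}.$$
\item Let $\alpha=1/2$ and $\beta(E)=\lambda^2\gamma(E)$. The set $\{\beta=1/2\}$ is finite and contains no eigenvalue. In $\{\beta>1/2\}$ the spectrum is pure point, and every eigenfunction satisfies
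\begin{equation}\label{eq-decay}
\frac1n\sum_{k=n}^{2n}|\psi_k|^2=n^{-2\beta(E)+o(1)}.
\end{equation}
In $\{\beta<1/2\}$ the spectrum is purely singular continuous, and for $\mu$-almost every $E$ in this set
$$\lim_{\epsilon\to0}\frac{\log\mu([E-\epsilon,E+\epsilon])}{\log\epsilon}=1-2\beta(E).$$
\end{enumerate}
\end{theo}

\subsection{The mobility edges}

Let $v_{\min}(E)$ be the smallest $v_j$ among the elliptic channels.

\begin{theo}\label{theo-edges}
The function $\gamma$ is real analytic between consecutive thresholds. If $j$ is the only elliptic channel, then $\gamma=c_{jj}/2$. In general there is $c_W>0$ with
\begin{equation}\label{eq-bounds}
\max\Big(\frac1{8(W+1)},\frac{c_W}{v_{\min}}\Big)\le\gamma(E)\le\frac2{(W+1)\,v_{\min}^2}.
\end{equation}
Consequently, for $\alpha=1/2$ the following holds almost surely.
\begin{enumerate}[\rm (i)]
\item If $\lambda^2\ge4(W+1)$, the spectrum is pure point.
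\item For every $\lambda>0$, each threshold is an endpoint of an interval of dense point spectrum.
\item For small $\lambda$, these $2W$ intervals are separated by $2W-1$ intervals of purely singular continuous spectrum. So there are at least $4W-2$ mobility edges.
\end{enumerate}
\end{theo}

\begin{rem}
\begin{enumerate}[\rm (i)]
\item For $W=1$ one has $2\beta=\lambda^2/(4-E^2)$, as in \cite{KLS}. For $N\ge2$ we have no closed formula for $\gamma$, only the integral \eqref{eq-gamma}.
\item The phase diagram is the same for all single-site laws satisfying the assumptions.
\item The eigenfunctions decay exactly at the slowest Lyapunov rate. For stationary strips the corresponding statement is listed as a conjecture in \cite{MS}.
\item The lower bound $1/(8(W+1))$ is the counterpart of a bound of Schulz-Baldes \cite{SB} for the stationary model.
\end{enumerate}
\end{rem}

Section~\ref{sec-hyp} excludes eigenfunctions that live in the hyperbolic channels. Section~\ref{sec-evol} derives the evolution equation and the substitute for spectral averaging. Section~\ref{sec-SDE} compares the evolution with \eqref{eq-SDE} for all times. The two theorems are proved in Sections~\ref{sec-proof} and~\ref{sec-edges}.

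\section{Eigenfunctions in the hyperbolic channels}\label{sec-hyp}

For $\im z>0$ let $\theta_j(z)$ be the root of $\theta+\theta^{-1}=z-e_j$ in the unit disc. On the real axis, $\theta_j=e^{-ik_j}$ in an elliptic channel and $\theta_j\in(-1,1)$ in a hyperbolic one. We work in the basis $(\phi_j)$ and put $\Theta=\diag(\theta_j)$ and $v=-2\im\Theta$. The indices $e$ and $h$ denote elliptic and hyperbolic blocks. We also write $v$ for its elliptic block $\diag(v_j)$.

Let $d=\lceil1/\alpha\rceil\ge2$. Let $\Ee$ consist of the thresholds and of the energies at which
$$\theta^{\mathbf m}:=\prod_{j\text{ elliptic}}\theta_j^{m_j}=1\quad\text{for some integer vector with } 0<\textstyle\sum_j|m_j|\le2d+2.$$
This set is finite. Indeed, between two thresholds $\theta^{\mathbf m}$ is an algebraic function of $E$. It is not constant, because $k_j'=-1/v_j$ and these functions have distinct singularities (cf.\ \cite{VV,SV}).

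Fix a compact interval $I\subset\Sigma\setminus\Ee$, and constants $\vartheta<\vartheta'<1$ such that $|\theta_j|\le\vartheta$ on $I$ in all hyperbolic channels. The constants $C,c,n_0$ do not depend on $E\in I$ or on $\omega$. We increase $n_0$ finitely many times.

A \emph{solution} is a sequence $(\psi_n)_{n\ge0}$ satisfying the eigenvalue equation for $n\ge1$. It is \emph{Dirichlet} if $\psi_0=0$. Write
$$\psi_n=w_n^-+w_n^+,\qquad \psi_{n+1}=\Theta w_n^-+\Theta^{-1}w_n^+ .$$
Then $w_{n+1}=(\diag(\Theta,\Theta^{-1})+O(a_n))w_n$. Let $w^s$ and $w^u$ be the hyperbolic parts of $w^-$ and $w^+$, and let $w^c$ collect the elliptic parts. We call a non-zero solution \emph{stable}, \emph{central} or \emph{unstable} if $w^s_n$, $w_n^c$ or $w_n^u$, respectively, is $w_n+o(|w_n|)$. The next lemma is of Perron type, cf.\ \cite{Co}.

\begin{lemma}\label{lem-cones}
\begin{enumerate}[\rm (i)]
\item Every non-zero solution is of one of the three types. Central solutions satisfy $|w_n|=e^{o(n)}$.
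\item Let $\mathcal C=\{|(w^c,w^u)|\le|w^s|\}$. For $n\ge n_0$, $w_{n+1}\in\mathcal C$ implies $w_n\in\mathcal C$ and $|w^s_{n+1}|\le\vartheta'|w_n^s|$. A non-zero solution is stable if and only if $w_n\in\mathcal C$ for all $n\ge n_0$.
\item There is a real central Dirichlet solution.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varrho_n$ be either $|w_n^s|/|(w_n^c,w_n^u)|$ or $|(w_n^s,w_n^c)|/|w_n^u|$. For each $L>1$ and all large $n$, the recursion shows that $\varrho_n\le L$ implies $\varrho_{n+1}\le\max(\vartheta'\varrho_n,1/L)$. Hence each ratio tends to $0$ or to $\infty$. This gives (i) and (ii).

Let $S$ and $S'$ be the spaces of exponentially decaying and of at most subexponentially growing solutions, and let $N_h=W-N$. Take limits, as $m\to\infty$, of the solution spaces $\{w^c_m=w^u_m=0\}$ and $\{w_m^u=0\}$. The ratio estimate gives $\dim S\ge N_h$ and $\dim S'\ge2W-N_h$. The Wronskian of an element of $S$ with an element of $S'$ vanishes. So equality holds, and $S'$ is the symplectic complement of $S$. The Dirichlet solutions form a Lagrangian space $D$. Hence $\dim(D\cap S')=N+\dim(D\cap S)$. All these spaces are closed under conjugation, and (iii) follows.
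\end{proof}

\begin{prop}\label{prop-noev}
{\rm (i)} A given $E\in\RR$ is almost surely not an eigenvalue.

\noindent{\rm (ii)} Almost surely there is no stable Dirichlet solution at any $E\in I$.
\end{prop}

\begin{proof}
In case (i) let $\Pi(\omega)$ be the eigenprojection at $E$. In case (ii) let it be the projection onto the span of all stable Dirichlet solutions with energies in $I$. By Lemma~\ref{lem-cones}(ii), the normalized ones satisfy
\begin{equation}\label{eq-unif}
|\psi_n|\le Ce^{-cn},
\end{equation}
and the corresponding pairs $(\omega,\psi)$ form a compact set. So in both cases $\Pi$ has bounded rank and is a Borel function of $\omega$ with values in the Hilbert--Schmidt operators.

For a site $y$, let $\omega^y$ arise from $\omega$ by replacing $\omega_y$ with an independent copy. We can approximate $\Pi$ in probability by functions of finitely many coordinates. Therefore $\|\Pi(\omega^y)-\Pi(\omega)\|\to0$ in probability as $y\to\infty$. Choose a deterministic sequence $n_k\to\infty$ such that this convergence holds almost surely along $y=(n_k+i,x)$, for all $i\ge0$ and all $x$.

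Suppose that $\Pi(\omega)\ne0$. Let $\Zz\neq0$ be the intersection of its range with an eigenspace, say at $E$, and pick $0\ne\psi^0\in\Zz$. In case (ii) let $\chi$ be a real central Dirichlet solution at $E$. We claim that for some $i,x$ and along a subsequence, $y=(n_k+i,x)$ satisfies
\begin{equation}\label{eq-site}
\psi^0(y)\ne0,\qquad\text{and in case (ii) also}\quad|\chi(y)|\ge e^{-o(n_k)}.
\end{equation}
In case (i) this holds because $\psi^0$ cannot vanish on two consecutive layers.

In case (ii), shift $\psi^0$ and $\chi$ by $n_k$ and normalize each by its $|w_{n_k}|$. A subsequence converges to non-zero solutions $\psi_\infty,\chi_\infty$ of the free equation. All $\phi_j(1)$ are non-zero. So $\psi_\infty(i,1)$ is a non-trivial combination of the hyperbolic $\theta_j^i$. These $\theta_j$ are distinct and have the same sign, so $\psi_\infty(i,1)\ne0$ for large $i$. Likewise $\chi_\infty(i,1)$ is a non-trivial combination of powers of distinct unimodular numbers, and does not tend to zero. Choosing $i$ with both values non-zero proves \eqref{eq-site}.

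These choices depend on $\omega$ only. Hence, almost surely, the potential changes by some $\Delta\ne0$ at infinitely many of these sites. At such a site $y$, let $\psi$ be the normalized projection of $\delta_y$ onto $\Zz$, so that $\psi(y)\neq0$. Let $\psi'$ belong to a real orthonormal basis of eigenfunctions of the range of $\Pi(\omega^y)$, with eigenvalue $E'$.

If $\psi'(y)=0$, then $\psi'$ is an eigenfunction for $\omega$ as well and lies in the range of $\Pi(\omega)$. It is orthogonal to $\psi$, either because $E'\ne E$ or by the choice of $\psi$. If $\psi'(y)\ne0$, we use Green's identity
$$(E'-E)\langle\psi,\psi'\rangle=\Delta\,\psi(y)\psi'(y)\ne0 .$$
In case (i) this is impossible. In case (ii) the same identity holds with $\chi$ in place of $\psi$. Dividing the two, we obtain
$$\langle\psi,\psi'\rangle=\langle\chi,\psi'\rangle\,\psi(y)/\chi(y),$$
which tends to zero by \eqref{eq-unif} and \eqref{eq-site}. Thus $\Pi(\omega^y)\psi\to0$, while $\Pi(\omega)\psi=\psi$. This is a contradiction.
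\end{proof}

\section{Evolution equation and estimates}\label{sec-evol}

Let $H_n$ be $H$ with the potential set to zero beyond layer $n$, and let $G_n=(H_n-z)^{-1}$. The restriction of $G_n$ to the first $n$ layers is the inverse of the complex symmetric matrix $\widehat H_n(z)$, obtained by restricting $H-z$ to these layers and adding $\Theta(z)$ to the last diagonal block. If $\widehat H_n(E)$ is invertible, the matrix elements of $G_n$ extend continuously to $z=E$. We use these boundary values.

Let $f$ be a real vector supported in the first $n$ layers. With $g=(\Theta-\Theta^{-1})^{-1}$, put
$$K_n=G_n(n,n)-g,\qquad u_n=u_n^f=(G_nf)_n .$$
The free Green function on the whole line is $g\Theta^{|m-m'|}$. For $m,m'\ge n$ it differs from $G_n(m,m')$ by $\Theta^{m-n}K_n\Theta^{m'-n}$. Write $a=a_{n+1}$, $V=V_{n+1}$ and $F=g+\Theta K_n\Theta$. The resolvent identity gives the evolution equations
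\begin{gather}
K_{n+1}=(1+aFV)^{-1}F-g,\qquad u_{n+1}=(1+aFV)^{-1}\Theta u_n,\label{eq-evol}\\
G_{n+1}(f,f)=G_n(f,f)-a\,(\Theta u_n)^\top Vu_{n+1}.\label{eq-evolG}
\end{gather}
Moreover $\det\widehat H_{n+1}=\det(-\Theta^{-1})\det\widehat H_n\det(1+aFV)$. So invertibility propagates as long as $a\|FV\|<1$.

The elliptic part of the Markov process $(K_n,u_n)$ is described by
$$r_n=-iv^{1/2}(K_n)_{ee}\,v^{1/2},\qquad t_n=-iv^{1/2}u_n^e .$$
At real energies $\im\widehat H_n$ equals $-v/2$ on the last layer and vanishes elsewhere. Hence $\im G_n=\frac12\overline{G_n(\cdot,n)}\,v\,G_n(n,\cdot)$ on the first $n$ layers. Since $g_e=iv^{-1}$, this gives
\begin{equation}\label{eq-ward}
r_n=r_n^\top\ \text{is unitary},\qquad t_n=r_n\bar t_n,\qquad \im G_n(f,f)=\tfrac12|t_n|^2 .
\end{equation}

Let $K^\perp$ be $K$ with its $ee$ block set to zero. Let $\Kk_n$ be the event that $\widehat H_n(E)$ is invertible and $\|K_n^\perp(E)\|_{\rm HS}\le R$ for all $E\in I$.

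\begin{prop}\label{prop-K}
For suitable $R$ and $n_0$, the events $\Kk_n$, $n\ge n_0$, increase to an event of probability one. On $\Kk_n$ one has $\|K_m\|\le C$ for $m\ge n$, and $K_m^\perp\to0$ uniformly in $E\in I$ and $\omega$.
\end{prop}

\begin{proof}
The $ee$ block is bounded by \eqref{eq-ward}. On $\Kk_n$, \eqref{eq-evol} gives
$$\|K_{n+1}^\perp\|_{\rm HS}\le\vartheta\|K_n^\perp\|_{\rm HS}+C_Ra_n.$$
For $n_0$ large depending on $R$, this proves everything except the statement on the probability.

Suppose that $\Kk_n$ fails at $E$. Then $\widehat H_n(E)$ has a kernel, or $\|G_n(n,n)\|\ge cR$. In either case there is a non-zero Dirichlet solution with $|\psi_{n+1}-\Theta\psi_n|\le C|\psi_n|/R$. This bounds $w_n^+$. Dirichlet solutions satisfy $\im\langle\psi_n,\psi_{n+1}\rangle=0$, so also $\langle\psi_n,v\psi_n\rangle\le C|\psi_n|^2/R$. For large $R$ it follows that $w_n\in\mathcal C$, and then $w_k\in\mathcal C$ for $n_0\le k\le n$. If all $\Kk_n$ fail, compactness yields a stable Dirichlet solution at some $E\in I$. By Proposition~\ref{prop-noev} this has probability zero.
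\end{proof}

Let $\EE_n$ denote the expectation with the first $n$ layers fixed. The next proposition replaces spectral averaging.

\begin{prop}\label{prop-av}
Let $n\ge n_0$, assume $\Kk_n$, and let $f$ be real and supported in the first $n$ layers. Then $\EE_n|u_m|^2\le C|u_n|^2$ for all $m\ge n$ and $E\in I$. As measures on the interior $I^\circ$,
\begin{equation}\label{eq-av}
\EE_n\,\mu_f(dE)\le C\,|u_n^f(E)|^2\,dE .
\end{equation}
\end{prop}

\begin{proof}
Let $\Pp_j$ be the space of polynomials in the entries of $K$ and $u$, without complex conjugates, which are homogeneous of degree two in $u$ and of degree at most $j$ in $K$. Let $(K',u')$ be the image of $(K,u)$ under one step of \eqref{eq-evol}. For $q\in\Pp_j$, the Taylor series in $a$ has the form
$$\EE\,q(K',u')=\sum_{i\ge0}a^i\,T_iq,\qquad T_iq\in\Pp_{i+j}.$$
The mean of the increment in \eqref{eq-evolG} is $\sum_{i\ge1}a^ib_i$ with $b_i\in\Pp_i$.

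The operator $T_0$ is the substitution $(K,u)\mapsto(\Theta K\Theta,\Theta u)$. It multiplies each monomial of $\Pp_d$ by a product of between $2$ and $2d+2$ of the $\theta_j$. If one factor is hyperbolic, the product has modulus at most $\vartheta$. Otherwise it differs from $1$ because $I\cap\Ee=\emptyset$. So $1-T_0$ is invertible on $\Pp_j$ for $j\le d$, uniformly on $I$. Define recursively
$$q_j=(1-T_0)^{-1}\Big(b_j+\sum_{i=1}^{j-1}T_iq_{j-i}\Big)\in\Pp_j,\qquad 1\le j\le d .$$
By construction, $Y_k=G_k(f,f)+\sum_{j=1}^da_{k+1}^j\,q_j(K_k,u_k)$ satisfies
$$|\EE_kY_{k+1}-Y_k|\le C\big(a_{k+1}^{d+1}+a_{k+1}-a_{k+2}\big)|u_k|^2 .$$
These coefficients are summable, since $(d+1)\alpha>1$.

Fix $m$ and let $S=\max_{n\le k\le m}\EE_n|u_k|^2$. Summing, taking imaginary parts and using \eqref{eq-ward}, we get
$$\EE_n|u_k^e|^2\le C|u_n|^2+\epsilon_nS\qquad(n\le k\le m),$$
with deterministic $\epsilon_n\to0$. Also $|u_{k+1}^h|\le\vartheta|u_k^h|+Ca_n|u_k|$, which gives $\EE_n|u_k^h|^2\le2|u_n|^2+Ca_n^2S$. For large $n_0$ we conclude that $S\le C|u_n|^2$.

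On $I^\circ$ the spectral measure $\mu_f^{(m)}$ of $H_m$ is absolutely continuous, with density $|t_m|^2/(2\pi)$. It converges weakly to $\mu_f$. For open $O\subset I^\circ$, Fatou's lemma gives
$$\EE_n\mu_f(O)\le\liminf_{m\to\infty}\EE_n\mu_f^{(m)}(O)\le C\int_O|u_n|^2dE .$$
Outer regularity yields \eqref{eq-av}.
\end{proof}

From now on $f=\delta_{1,x}$, unless stated otherwise. We call a compact interval $J\subset I$ \emph{regular at time} $n\ge n_0$ if $\Kk_n$ holds and $|u_n^h|<|u_n^e|$ on $J$. This depends only on the first $n$ layers.

\begin{lemma}\label{lem-reg}
On a regular interval, $|u_m^h|/|u_m^e|\to0$ uniformly in $E$ and in the later layers. Almost surely, $\mu_f$-almost every $E\in I^\circ$ lies in the interior of an interval with rational endpoints which is regular at some time.
\end{lemma}

\begin{proof}
We have $u_{m+1}=(\Theta+O(a_m))u_m$. If the ratio $\varrho_m=|u_m^h|/|u_m^e|$ is less than one, then $\varrho_{m+1}\le\vartheta'\varrho_m+Ca_m<1$. This gives the first claim.

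On the set of $(E,\omega)$ where $|u_k^h|\ge|u_k^e|$ for $n\le k\le m$, one has $|u_m|\le e^{-c(m-n)}|u_n|$. By \eqref{eq-av} at time $m$, the expected $\mu_f$-measure of this set, given the first $n$ layers and $\Kk_n$, tends to zero as $m\to\infty$. The inequality $|u_k^h|<|u_k^e|$ is an open condition in $E$, so the second claim follows from Proposition~\ref{prop-K}.
\end{proof}

\section{The limit SDE and its moment exponents}\label{sec-SDE}

Motivated by \eqref{eq-ward}, let
$$\Xx=\{(r,t):\ r=r^\top\in{\rm U}(N),\ t=r\bar t\ne0\},\qquad \Xx_1=\{(r,t)\in\Xx:|t|=1\}.$$
The group ${\rm Sp}(2N,\RR)$, realized on the real space $\{(b,\bar b):b\in\CC^N\}$ with norm $|b|$, acts on $\Xx$ by
\begin{equation}\label{eq-action}
\pmat{P&Q\\\bar Q&\bar P}(r,t)=\Big((Pr+Q)(\bar Qr+\bar P)^{-1},\ \big((\bar Qr+\bar P)^\top\big)^{-1}t\Big).
\end{equation}
Geometrically, $r$ is the Lagrangian plane $\{(rb,b):rb=\bar b\}$. The vector $t$ is the real linear functional $b\mapsto t^\top b$ on this plane, whose norm is $|t|$. Both are transported by the matrix. The subgroup ${\rm U}(N)=\{Q=0\}$ acts transitively on $\Xx_1$, which is therefore compact and connected. We call its diagonal matrices $D$ the \emph{torus}.

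Let $\Ll$ be the generator of the diffusion $(r_s,t_s)=M_s(r,t)$. Put $\kappa=\diag(\sum_jc_{ij})$. Then $d\Aa^2=d\Bb\,d\bar\Bb=\kappa\,ds$, so the It\^o and Stratonovich forms of \eqref{eq-SDE} agree. From \eqref{eq-action},
\begin{equation}\label{eq-dt}
dt=-i(d\Aa+r\,d\bar\Bb)\,t-\kappa t\,ds .
\end{equation}

The operator $\Ll$ is elliptic. To see this, note that $\Bb$ is non-degenerate on the complex symmetric matrices, and that this part of the Lie algebra is invariant under ${\rm U}(N)$. So it suffices to look at $r=1$, $t=(1,0,\dots,0)$. There the matrix $S_1+iS_2$, with $S_1,S_2$ real symmetric, produces the tangent vector $(-2iS_1,-iS_1t-S_2t)$. These vectors fill the tangent space.

For $p\in\RR$, $\Ll$ acts on functions homogeneous of degree $p$ in $t$ as an elliptic operator on $\Xx_1$. It thus has a simple principal eigenvalue $\Lambda(p)$ with a smooth positive eigenfunction $\Phi_p$. Both depend analytically on $p$ and on the $c_{ij}$. Since $\Ll$ commutes with the torus, $\Phi_p$ is torus invariant. The process $e^{-\Lambda(p)s}\Phi_p(r_s,t_s)$ is a martingale, so
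\begin{equation}\label{eq-moments}
\EE|t_s|^p\asymp e^{\Lambda(p)s}\qquad\text{uniformly over starting points in }\Xx_1 .
\end{equation}
Thus $\Lambda$ is the moment Lyapunov function in the sense of \cite{Ar}. Let $\nu$ be the unique invariant law of the diffusion projected to $\Xx_1$, and let $\pi_j=|t_j|^2/|t|^2$.

\begin{prop}\label{prop-Lambda}
One has $\Lambda(p)=\Lambda(2-p)$, $\Lambda(2)=0$ and
\begin{equation}\label{eq-gamma}
\Lambda'(2)=\gamma(E)=\int\sigma^2d\nu,\qquad \sigma^2:=\sum_{i,j}c_{ij}\pi_i\pi_j-\frac12\sum_ic_{ii}\pi_i^2 .
\end{equation}
\end{prop}

\begin{proof}
As $r$ is unitary, \eqref{eq-dt} gives $\Ll|t|^2=0$. Using $\bar t^\top r=t^\top$, the martingale part of $d\log|t|$ is $\im(t^\top d\bar\Bb\,t)/|t|^2$. Its variance is $\sigma^2ds$. Hence $\Ll\log|t|=-\sigma^2$, and
$$\Lambda'(0)=\lim_{s\to\infty}s^{-1}\log|t_s|=-\int\sigma^2d\nu .$$

Start in $\Xx_1$. Then $|t_s|$ is a quotient of two volume expansion factors of $M_s$: that on the $(N-1)$-dimensional kernel of the functional, divided by that on the Lagrangian plane. Let $\varsigma_1\ge\varsigma_2\ge\cdots$ be the singular values of $M_s$, and choose the starting point uniformly and independently of $M$. By the Cartan decomposition, the expansion factor in dimension $k\le N$ lies between $|\Delta_k|\varsigma_1\cdots\varsigma_k$ and $\varsigma_1\cdots\varsigma_k$. Here $\Delta_k$ is a $k\times k$ minor of the real part of a Haar unitary, and is almost surely non-zero. So $s^{-1}\log|t_s|\to-\gamma$ in probability, and $\Lambda'(0)=-\gamma$.

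For the symmetry, fix an isotropic $(N-1)$-plane $\mathcal N$, with symplectic complement $\mathcal N'$. The map from $\mathcal N'/\mathcal N$ to $M_s\mathcal N'/M_s\mathcal N$ preserves area. In orthonormal bases it is a matrix $B\in{\rm SL}(2,\RR)$. For a unit vector $w\in\mathcal N'/\mathcal N$, start from the plane $\mathcal N+\RR w$ and the functional that vanishes on $\mathcal N$ and equals $1$ on $w$. Then $|t_s|=|Bw|^{-1}$. The substitution $w\mapsto Bw/|Bw|$ has Jacobian $|Bw|^{-2}$, and $B^{-1}$ has the same singular values as $B$. Therefore
$$\int_{S^1}|Bw|^{-p}dw=\int_{S^1}|Bw|^{p-2}dw .$$
Taking expectations and using \eqref{eq-moments} gives $\Lambda(p)=\Lambda(2-p)$. The remaining claims follow from $\Lambda(0)=0$.
\end{proof}

We now compare the evolution \eqref{eq-evol} with the SDE. Put $s_n=\sum_{k\le n}a_k^2$.

\begin{prop}\label{prop-super}
Fix the first $n_1$ layers and an interval $J$ which is regular at time $n_1$. For $p\in\RR$ and $\epsilon>0$ there are $n_2$ and $C$ with the following property. For each $E\in J$ there is a supermartingale $(S_n)_{n\ge n_2}$ with $S_{n_2}\le C$ and
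$$C^{-1}S_n\le|u_n|^p\,e^{-(\Lambda(p)+\epsilon)s_n}\le CS_n .$$
\end{prop}

\begin{proof}
Write $x_n=(r_n,t_n)\in\Xx$. The free step maps $x$ to $\Theta x:=(\Theta_er\Theta_e,\Theta_et)$, which is the action of a torus element.

Suppose first that $K_n^\perp=0$ and $u_n^h=0$. Then $F$ is block diagonal, with real hyperbolic block $g_h$. Eliminating the hyperbolic rows in \eqref{eq-evol} replaces $aV$ by a Schur complement, as in \cite{SV}. More precisely, put
$$Y=v^{-1/2}\big(aV_{ee}-a^2V_{eh}(1+ag_hV_{hh})^{-1}g_hV_{he}\big)v^{-1/2}=aY_1+a^2Y_2+O(a^3).$$
This matrix is real symmetric. With $(r,t)=\Theta x_n$ we find
$$1+r_{n+1}=(1+i(1+r)Y)^{-1}(1+r),\qquad t_{n+1}=(1+i(1+r)Y)^{-1}t .$$
By \eqref{eq-action}, this says
$$x_{n+1}=e^{\xi(Y)}\,\Theta x_n,\qquad \xi(Y)=-i\pmat{Y&Y\\-Y&-Y},$$
where we used $\xi(Y)^2=0$. Regarding Lie algebra elements as vector fields on $\Xx$, let
$$\Ll_0=\EE\big[\tfrac12\xi(Y_1)^2+\xi(Y_2)\big].$$

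Now let $\Phi$ be any smooth function on $\Xx$, homogeneous of degree $p$ in $t$, and extend it to a conical neighbourhood. For general $(K_n,u_n)$, expand $\EE_n\Phi(x_{n+1})$ in $a$. The linear term vanishes because $\EE V=0$. The quadratic coefficient is a smooth function of $(K_n,u_n)$, homogeneous of degree $p$ in $u_n$. We have just computed it at $K_n^\perp=0$, $u_n^h=0$. Proposition~\ref{prop-K} and Lemma~\ref{lem-reg} therefore give, uniformly,
\begin{equation}\label{eq-gen}
\EE_n\Phi(x_{n+1})=\Phi(\Theta x_n)+a_{n+1}^2\big(\Ll_0\Phi(\Theta x_n)+o(1)|t_n|^p\big).
\end{equation}

Take $\Phi=\Phi_p$. Conjugation by a torus element multiplies the entries of $\xi(Y)$ by $(D_i\bar D_j)^{\pm1}$ and $(D_iD_j)^{\pm1}$. So $D\mapsto\Ll_0\Phi_p(Dx)$ is a trigonometric polynomial of degree at most four. In its mean over the torus, the term $\xi(Y_2)$ becomes a generator of the torus, which annihilates $\Phi_p$. The averaged covariance of $\xi(Y_1)$ is that of the noise in \eqref{eq-SDE}, by \eqref{eq-c}. Thus
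$$\Ll_0\Phi_p=\Lambda(p)\Phi_p+\sum_{0<\sum|m_j|\le4}\Psi_{\mathbf m},\qquad \Psi_{\mathbf m}(Dx)=D^{\mathbf m}\Psi_{\mathbf m}(x).$$
Since $J\cap\Ee=\emptyset$, the real function $\Psi=\sum_{\mathbf m}\theta^{\mathbf m}(1-\theta^{\mathbf m})^{-1}\Psi_{\mathbf m}$ is well defined. It satisfies $\Psi(x)-\Psi(\Theta x)=\sum_{\mathbf m}\Psi_{\mathbf m}(\Theta x)$.

Let $U_n=\Phi_p(x_n)+a_{n+1}^2\Psi(x_n)$. Then $U_n\asymp|u_n|^p$ for large $n$. Applying \eqref{eq-gen} to $\Phi_p$ and to $\Psi$, and using $a_{n+1}/a_n\to1$, we obtain
$$\EE_nU_{n+1}=\big(1+a_{n+1}^2(\Lambda(p)+o(1))\big)U_n .$$
So $S_n=U_ne^{-(\Lambda(p)+\epsilon)s_n}$ is a supermartingale for large $n$. The bound on $S_{n_2}$ holds because $|u_{n_1}|$ is bounded above and below on $J$, and each step changes $|u|$ by a bounded factor.
\end{proof}

\section{Proof of Theorem~\ref{theo-main}}\label{sec-proof}

By Proposition~\ref{prop-noev}(i), the finite set $\Ee$ almost surely carries no spectral mass. The same holds for $\{\beta=1/2\}$, whose finiteness is shown in Section~\ref{sec-edges}. Outside $\Sigma$ the spectrum is discrete.

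The set $\Sigma\setminus\Ee$ is covered by the interiors of countably many intervals $I$. In view of Lemma~\ref{lem-reg}, we may fix $f=\delta_{1,x}$, the first $n_1$ layers and a regular interval $J$, and study $\mu_f$ on $J^\circ$. In this section $\EE$ averages over the remaining layers, and constants may depend on the fixed data. Define a measure on pairs $(E,\omega)$ with $E\in J^\circ$ by
$$\QQ(dE,d\omega)=\mu_f(dE)\,\mathbb P(d\omega).$$

\subsection{Growth at spectrally typical energies}

\begin{prop}\label{prop-growth}
For $\QQ$-almost every $(E,\omega)$ one has $\log|u_n|=(\gamma(E)+o(1))s_n$.
\end{prop}

\begin{proof}
Fix $\delta>0$ and a sign $\pm$. By Proposition~\ref{prop-Lambda} there are $\eta,\epsilon>0$ such that
$$\Lambda(2\pm\eta)+\epsilon\le\pm\eta\gamma+\eta\delta/2\qquad\text{on }J.$$
Let $S_n$ be the supermartingale for $p=2\pm\eta$. For $m\ge n_2$, let $\tau=\tau(E,\omega)$ be the first $n\ge m$ with $\pm(\log|u_n|-\gamma s_n)>\delta s_n$. On $\{\tau=n\}$ we have
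$$|u_n|^2=|u_n|^p|u_n|^{\mp\eta}\le CS_ne^{-\eta\delta s_m/2}.$$
The set $\{\tau=n\}$ depends only on $E$ and the first $n$ layers. Apply \eqref{eq-av} at time $n$, sum over $n$, and use optional stopping. This gives
$$\QQ(\tau<\infty)\le C\int_J\EE\big[|u_\tau|^2;\,\tau<\infty\big]dE\le Ce^{-\eta\delta s_m/2}.$$
As $s_m\to\infty$, the claim follows.
\end{proof}

\subsection{Eigenfunctions and the spectral type}

Any Dirichlet solution $\psi$ at $E$ satisfies Green's identity $\psi(f)=(\Theta u_n)^\top\psi_n-u_n^\top\psi_{n+1}$, where $\psi(f)=\psi(1,x)$. Hence
\begin{equation}\label{eq-lower}
|\psi_n|+|\psi_{n+1}|\ge|\psi(f)|/|u_n| .
\end{equation}

For the converse, let $\mu_{y,f}$ be the spectral measure of the pair $\delta_y,f$, and put $\psi^E(y)=\frac{d\mu_{y,f}}{d\mu_f}(E)$. For $\mu_f$-almost every $E$ this is a Dirichlet solution with $\psi^E(f)=1$. By Cauchy--Schwarz, $|\psi^E(y)|^2\mu_f(dE)\le\mu_{\delta_y}(dE)$.

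For a site $y$ in layer $k\geq n_1$, the vector $u_k^{\delta_y}=G_k(k,k)\delta_y$ is bounded. We apply Proposition~\ref{prop-av} first to $\delta_y$ and then to $f$, and find
$$\EE\int_{J^\circ}|u_k^f|^2\,d\mu_{\delta_y}\le C\int_J\EE|u_k^f|^2\,dE\le C .$$
Summing over $y$ with weights $1/(k\log^2k)$ shows that almost surely, for $\mu_f$-almost every $E\in J^\circ$,
\begin{equation}\label{eq-upper}
\sum_{k>n_1}\frac{|u_k|^2\,|\psi^E_k|^2}{k\log^2k}<\infty .
\end{equation}

Let $\alpha<1/2$. Then $s_n\sim\lambda^2n^{1-2\alpha}/(1-2\alpha)$, and $\gamma>0$ by \eqref{eq-gamma}. Proposition~\ref{prop-growth}, \eqref{eq-lower} and \eqref{eq-upper} show that $\psi^E$ decays at the rate claimed in (i). So $\mu_f$-almost every $E$ is an eigenvalue. There are only countably many eigenvalues, and hence $\mu_f$ is pure point.

Let $\alpha=1/2$. Then $|u_n|=n^{\beta(E)+o(1)}$, and the same estimates give \eqref{eq-decay} for $\psi^E$. If $\beta>1/2$, then $\psi^E\in\ell^2$, so $\mu_f$ is pure point on $\{\beta>1/2\}$. At an atom $E$ of $\mu_f$, the solution $\psi^E$ is a multiple of the projection of $f$ onto the eigenspace, and so lies in $\ell^2$. By \eqref{eq-decay} there is no atom with $\beta<1/2$.

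These projections, for $f=\delta_{1,1},\dots,\delta_{1,W}$, span the eigenspace. So the upper bounds hold for every eigenfunction. Conversely, an eigenfunction $\psi$ has $\psi(f)\ne0$ for some $f$. Its eigenvalue is then an atom of $\mu_f$, and \eqref{eq-lower} gives the lower bounds.

\subsection{The local dimension}

Let $\alpha=1/2$ and $\beta<1/2$ on $J$. Fix a small $\delta>0$, and for $\epsilon>0$ let $L=\lceil\epsilon^{-1-\delta}\rceil$. Let $0\le\varphi\le1$ be a smooth bump function on scale $\epsilon$. By Jackson's theorem there is a polynomial $\mathsf p$ of degree at most $L$ with $|\mathsf p-\varphi|=O(\epsilon^{10})$ on a fixed interval containing the spectra of $H$ and $H_L$. The vector $\mathsf p(H)f=\mathsf p(H_L)f$ is supported in the first $L+1$ layers.

First take $\varphi(E)=1$, with $\varphi$ supported in $B=[E-\epsilon,E+\epsilon]$. Then
$$\mathsf p(E)=\langle\mathsf p(H)f,\psi^E\rangle\le\big(\mu_f(B)^{1/2}+O(\epsilon^{10})\big)\Big(\sum_{k\le L+1}|\psi^E_k|^2\Big)^{1/2}.$$
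By \eqref{eq-decay} this gives $\mu_f(B)\ge L^{-(1-2\beta(E))-o(1)}$. As $\delta$ is arbitrary, the upper local dimension is at most $1-2\beta(E)$.

For the other direction let $\bar\beta=\max_J\beta$. By Propositions~\ref{prop-Lambda} and~\ref{prop-super}, for small $\eta>0$ the density $\rho_L=|t_L|^2/(2\pi)$ satisfies
$$\EE\int_J\rho_L^{1+\eta}\,dE\le CL^{2\eta(\bar\beta+\delta)}.$$
Let $\epsilon=2^{-j}$, and let $B$ run over the dyadic intervals of length $\epsilon$ whose concentric enlargement $5B$ lies in $J^\circ$. A bump function equal to one on $3B$ and supported in $5B$ shows that
$$\mu_f(3B)\le\int_{5B}\rho_L\,dE+O(\epsilon^{10}).$$
H\"older's inequality now gives
$$\EE\sum_B\mu_f(3B)^{1+\eta}\le C\epsilon^{\eta D},\qquad D=1-2(\bar\beta+\delta)(1+\delta).$$
So the union of those $B$ with $\mu_f(3B)>\epsilon^{D-\delta}$ has expected $\mu_f$-measure at most $C\epsilon^{\eta\delta}$. By Borel--Cantelli, the lower local dimension is at least $D-\delta$ at $\QQ$-almost every point. Subintervals of $J$ are regular and $\beta$ is continuous. Shrinking $J$ and $\delta$ therefore gives the lower bound $1-2\beta(E)$.

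Finally, the ratio of the $\mu_f$- and $\mu$-measures of $[E-\epsilon,E+\epsilon]$ has a positive limit at $\mu_f$-almost every $E$. So $\mu$ has the same local dimension. It lies strictly between $0$ and $1$, and thus $\mu$ is singular continuous on $\{\beta<1/2\}$. \qed

\section{Proof of Theorem~\ref{theo-edges}}\label{sec-edges}

Analyticity follows from that of $\Lambda$. By \eqref{eq-gamma}, $\gamma=c_{jj}/2$ if $N=1$, and in general
$$\tfrac12\min c_{ij}\le\gamma\le\max c_{ij}.$$
With \eqref{eq-c} and $v_j\le2$, this gives all of \eqref{eq-bounds} except the bound $c_W/v_{\min}$.

For that bound we may assume that $N\ge2$ and that $\varepsilon=v_{\min}$ is small. Label the slowest channel by $1$. The thresholds are distinct, so for $j,k\ne1$
$$c_{11}\asymp\varepsilon^{-2},\qquad c_{1k}\asymp\varepsilon^{-1},\qquad c_{jk}\asymp1 .$$
We test the invariance of $\nu$ on the two functions $q=1-|r_{11}|^2$ and $\pi_1$.

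In Stratonovich form, $\Ll$ is the sum of the contributions of the independent parts of the noise. The diagonal of $\Aa$ does not change $q$. By \eqref{eq-action}, the entry $\Bb_{11}$ alone moves $r_{11}$ by scalar M\"obius maps, according to
$$dr_{11}=-i(d\Bb_{11}+r_{11}^2\,d\bar\Bb_{11})-c_{11}r_{11}\,ds .$$
It contributes $-c_{11}q^2$ to $\Ll q$. All other entries contribute $O(\varepsilon^{-1})$. Since $\int\Ll q\,d\nu=0$, we get
\begin{equation}\label{eq-q}
\int q^2d\nu\le C\varepsilon .
\end{equation}

Next, at a point with $|t|=1$, \eqref{eq-dt} gives
$$\Ll|t_1|^2\ge-2\kappa_1\pi_1+\sum_kc_{1k}\pi_k+c_{11}|r_{11}|^2\pi_1\ge\frac c\varepsilon-\frac{C\pi_1}\varepsilon-c_{11}q\pi_1 .$$
From $\sigma^2\ge c_{11}\pi_1^2/2$ we have $\pi_1\le C\varepsilon\sigma$. The quadratic variation of $|t_1|^2$ grows at rate at most
$$C\pi_1(\varepsilon^{-2}\pi_1+\varepsilon^{-1})\le C(\sigma^2+\sigma).$$
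The process $|t|^2$ has no drift, and its quadratic variation grows at rate $4\sigma^2$. It\^o's formula for the quotient $\pi_1=|t_1|^2/|t|^2$ therefore yields
$$\Ll\pi_1\ge\frac c\varepsilon-C(1+\sigma^2)-\frac{Cq\sigma}\varepsilon .$$
Integrate against $\nu$, and use \eqref{eq-gamma}, \eqref{eq-q} and Cauchy--Schwarz. This gives
$$c/\varepsilon\le C(1+\gamma)+C(\gamma/\varepsilon)^{1/2}.$$
Hence $\gamma\ge c_W/\varepsilon$, and \eqref{eq-bounds} is proved.

Consider now an interval between consecutive thresholds. At each endpoint, either $v_{\min}\to0$ and $\gamma\to\infty$, or all the $c_{ij}$, and with them $\gamma$, extend analytically. At least one endpoint is of the first kind. So every level set of $\gamma$ is finite, as was used in Section~\ref{sec-proof}.

Statement (i) follows from Theorem~\ref{theo-main} and the bound $\gamma\ge1/(8(W+1))$. At each threshold, $\gamma\to\infty$ from the side on which the corresponding channel is elliptic. As $\Sigma$ is the essential spectrum, this gives (ii). For small $\lambda$ we have $\beta<1/2$ near the midpoints of all $2W-1$ intervals between consecutive thresholds. This gives (iii). \qed

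\begin{thebibliography}{KlLS}\small
\bibitem[Ar]{Ar} L. Arnold, A formula connecting sample and moment stability of linear stochastic systems, SIAM J. Appl. Math. 44 (1984).
\bibitem[BR]{BR} S. Bachmann, W. De Roeck, From the Anderson model on a strip to the DMPK equation and random matrix theory, J. Stat. Phys. 139 (2010).
\bibitem[BST]{BST} B. Berm\'udez-C\'ardenas, C. Sadel, A. Taarabt, Multiplicity criteria for the absolutely continuous spectrum of finite hopping Hermitian operators, arXiv:2611.24407.
\bibitem[BMT]{BMT} O. Bourget, G. R. Moreno Flores, A. Taarabt, One-dimensional discrete Anderson model in a decaying random potential: from a.c.\ spectrum to dynamical localization (2020).
\bibitem[Ca]{Ca} R. Carmona, One-dimensional Schr\"odinger operators with random or deterministic potentials: new spectral types, J. Funct. Anal. 51 (1983).
\bibitem[CN]{CN} R. Chhaibi, J. Najnudel, On the circle, $GMC^\gamma=\varprojlim C\beta E_n$ for $\gamma=\sqrt{2/\beta}$ ($\gamma\le1$), preprint (2019).
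\bibitem[Co]{Co} C. V. Coffman, Asymptotic behavior of solutions of ordinary difference equations, Trans. Amer. Math. Soc. 110 (1964).
\bibitem[DSS]{DSS} F. Delyon, B. Simon, B. Souillard, From power pure point to continuous spectrum in disordered systems, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 42 (1985).
\bibitem[FHS]{FHS} R. Froese, D. Hasler, W. Spitzer, On the AC spectrum of one-dimensional random Schr\"odinger operators with matrix-valued potentials, Math. Phys. Anal. Geom. 13 (2010).
\bibitem[GS]{GS} H. Gonz\'alez, C. Sadel, Absolutely continuous spectrum for Schr\"odinger operators with random decaying matrix potentials on the strip, preprint (2022).
\bibitem[Han]{Han} Y. Han, More scaling limits for 1d random Schr\"odinger operators with critically decaying and vanishing potentials, Lett. Math. Phys. 116, 41 (2026).
\bibitem[KP]{KP} J.-P. Kahane, J. Peyri\`ere, Sur certaines martingales de Benoit Mandelbrot, Adv. Math. 22 (1976).
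\bibitem[KLS]{KLS} A. Kiselev, Y. Last, B. Simon, Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators, Comm. Math. Phys. 194 (1998).
\bibitem[KlLS]{KlLS} A. Klein, J. Lacroix, A. Speis, Localization for the Anderson model on a strip with singular potentials, J. Funct. Anal. 94 (1990).
\bibitem[KU]{KU} S. Kotani, N. Ushiroya, One-dimensional Schr\"odinger operators with random decaying potentials, Comm. Math. Phys. 115 (1988).
\bibitem[MS]{MS} D. Macera, S. Sodin, Anderson localisation for quasi-one-dimensional random operators, arXiv:2110.00097.
\bibitem[RV]{RV} B. Rifkind, B. Vir\'ag, Eigenvectors of the 1-dimensional critical random Schr\"odinger operator, Geom. Funct. Anal. 28 (2018).
\bibitem[SS]{SS} C. Sadel, H. Schulz-Baldes, Random Lie group actions on compact manifolds: a perturbative analysis, Ann. Probab. 38 (2010).
\bibitem[SV]{SV} C. Sadel, B. Vir\'ag, A central limit theorem for products of random matrices and GOE statistics for the Anderson model on long boxes, Comm. Math. Phys. 343 (2016).
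\bibitem[SB]{SB} H. Schulz-Baldes, Perturbation theory for Lyapunov exponents of an Anderson model on a strip, Geom. Funct. Anal. 14 (2004).
\bibitem[Si]{Si} B. Simon, Some Jacobi matrices with decaying potential and dense point spectrum, Comm. Math. Phys. 87 (1982).
\bibitem[VV]{VV} B. Valk\'o, B. Vir\'ag, Random Schr\"odinger operators on long boxes, noise explosion and the GOE, Trans. Amer. Math. Soc. 366 (2014).
\end{thebibliography}

\end{document}
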